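\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
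\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CFL}{\mathcal{CFL}}
\newcommand{\HFL}{\mathrm{HFL}^{-}}
\newcommand{\HFK}{\mathrm{HFK}^{-}}
\newcommand{\HFhat}{\widehat{\mathrm{HF}}}
\newcommand{\HFKhat}{\widehat{\mathrm{HFK}}}
\newcommand{\HFLhat}{\widehat{\mathrm{HFL}}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}

\title{Heegaard Floer homology of arbitrary cable links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gorsky and Hom determined which cable links $K_{rm,rn}$ are L-space links, and computed the link Floer homology of those that are. We remove the L-space hypothesis. For an arbitrary knot $K$, we give a formula for the dimension of $\HFhat$ of every rational homology sphere obtained by surgery on $K_{rm,rn}$ with slopes greater than $mn$. We show that in each Alexander grading the full link Floer complex of $K_{rm,rn}$ is a zigzag of $r$ large surgery complexes of $K_{m,n}$, and deduce closed formulas for $\HFLhat$, $\HFL$ and the $h$-function of every cable link. As an application, we extend the L-space criterion to cables of links.
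\end{abstract}

\maketitle

\section{Introduction}

The Heegaard Floer homology $\HFhat(Y)$ of a rational homology sphere has dimension at least $|H_1(Y)|$ \cite{OSprop}, and $Y$ is an \emph{L-space} when the two numbers agree. A knot or link in $S^3$ whose large integral surgeries are all L-spaces is called an \emph{L-space knot} or \emph{L-space link}. Our coefficients are always $\F=\Z/2\Z$.

Let $K$ be a knot, let $m>0$ and $n$ be coprime, and let $K_{rm,rn}$ be the $r$-component cable of $K$, coherently oriented. We write
\[ J=K_{m,n},\qquad l=mn, \]
so that $K_{rm,rn}=J_{r,rl}$ consists of $r$ parallel copies of $J$ in the framing $l$. Extending work of Hedden \cite{Hedden} and Hom \cite{Homcable} on knots, Gorsky and Hom proved the following.

\begin{Theorem}[\cite{GH}]\label{thm:GH}
Let $K$ be nontrivial and $rm>1$. Then $K_{rm,rn}$ is an L-space link precisely when $K$ is an L-space knot and $n/m\ge 2g(K)-1$.
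\end{Theorem}

S.~Rasmussen \cite{Ras} later found all rational L-space slopes of these links, and bordered methods \cite{HRW} give an algorithm for $\HFhat$ of any particular surgery. Our first result replaces the criterion by a formula. Let $\tau,\nu,\varepsilon$ be the usual concordance invariants \cite{OSrational,Homtau}, and put $\rho(K)=\dim\HFhat(S^3_p(K))-p$ for integers $p\gg0$. Thus $\rho(K)=0$ exactly for L-space knots. Write $x_+=\max(x,0)$.

\begin{Theorem}\label{thm:surgery}
Let $K$ be any knot, and let $Y$ be the surgery on $K_{rm,rn}$ with slopes $p_i=mn+a_i/b_i$, where $a_i,b_i$ are coprime positive integers. Put
\[ a=a_1\cdots a_r,\qquad y_i=b_i/a_i,\qquad y=y_1+\dots+y_r,\qquad D=\big((2\nu(K)-1)m-n\big)_+. \]
Assume that $1+mny\ne0$, so that $|H_1(Y)|=a|1+mny|$.
\begin{enumerate}[label=(\alph*)]
\item If $\varepsilon(K)\neq0$ or $n\ge0$, then
\[ \dim\HFhat(Y)=a\Big(m\big(n+m\rho(K)+2D\big)y+2\prod_{i=1}^r(1-Dy_i)_+-1\Big). \]
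\item If $\varepsilon(K)=0$, and $Y_0$ is the same surgery on the torus link $T(rm,rn)$, then
\[ \dim\HFhat(Y)=\dim\HFhat(Y_0)+m^2\rho(K)\,ay. \]
\end{enumerate}
\end{Theorem}

\noindent Theorem \ref{thm:GH} follows by comparing with $|H_1(Y)|$; see Remark \ref{rem:GH}. For $r=m=1$ this is the rank formula of Ozsv\'ath and Szab\'o \cite[Section 9]{OSrational}. Taking mirrors covers the case where all slopes are less than $mn$. We give no formula when there are slopes on both sides of $mn$.

Gorsky and Hom also computed $\HFLhat$ and $\HFL$ of the links in Theorem \ref{thm:GH}. We do this for all cable links by finding the full link Floer complex $\CFL$. This is a free complex over $R=\F[\cU_1,\cV_1,\dots,\cU_r,\cV_r]$, where $\cU_i$ and $\cV_i$ have Alexander degrees $-e_i$ and $e_i$, and Maslov degrees $-2$ and $0$. Its part in Alexander grading $v$ is the large surgery complex $A^-(L;v)$.

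Let $C$ be the complex of $J$ over $\F[\cU,\cV]$, and let $A_x$ be its part in Alexander grading $x$. Put $U=\cU\cV$ and $B=\F[U]$. Setting $\cV=1$ or $\cU=1$ and applying a homotopy equivalence to $B$ gives the maps $\sv,\sh\colon A_x\to B$ of the surgery formula. They satisfy
\begin{equation}\label{eq:vh}
\sv\cV=\sv,\qquad \sv\cU=U\sv,\qquad \sh\cU=\sh,\qquad \sh\cV=U\sh.
\end{equation}

\begin{definition}\label{def:Z}
For $x=(x_1,\dots,x_q)$, the \emph{zigzag} $Z(x)$ is the total complex of
\[ A_{x_1}\xrightarrow{\ \sh\ }B\xleftarrow{\ \sv\ }A_{x_2}\xrightarrow{\ \sh\ }\cdots\xrightarrow{\ \sh\ }B\xleftarrow{\ \sv\ }A_{x_q}. \]
The Maslov grading of $A_{x_j}$ is raised by $2(x_1+\dots+x_{j-1})$, and that of the $j$th copy of $B$ by $2(x_1+\dots+x_j)-1$. The map $\sV_j\colon Z(x)\to Z(x+e_j)$ is $\cV$ on $A_{x_j}$, the identity on all terms to its left, and $U$ on all terms to its right. The map $\sU_j\colon Z(x)\to Z(x-e_j)$ is $\cU$ on $A_{x_j}$, $U$ to its left, and the identity to its right.
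\end{definition}

By \eqref{eq:vh} these are commuting injective chain maps, and $\sU_j\sV_j=U$. Given an Alexander grading $v$ of $K_{rm,rn}$, sort its coordinates as $v_{(1)}\le\dots\le v_{(r)}$ and put
\[ s_j(v)=v_{(j)}+l\Big(j-\frac{r+1}{2}\Big),\qquad \cZ(v)=Z(s_1(v),\dots,s_r(v)),\qquad \cZ=\bigoplus_v\cZ(v). \]
Changing $v$ by $\pm e_i$ changes $s(v)$ by $\pm e_j$ for a single $j$. We make $\cZ$ a complex of $R$-modules by letting $\cV_i$ and $\cU_i$ act as the corresponding $\sV_j$ and $\sU_j$.

\begin{Theorem}\label{thm:zigzag}
For all $K,m,n,r$ there is an $R$-linear quasi-isomorphism $\CFL(K_{rm,rn})\to\cZ$ preserving the Maslov and Alexander gradings.
\end{Theorem}

To describe the other versions of link Floer homology, put
\[ Z^-(x)=Z(x)/\im\sV_1,\qquad \widehat Z(x)=Z(x)/(\im\sV_1+\im\sU_q), \]
and let $[d]$ raise the Maslov grading by $d$. For $q=1$ these complexes compute $\HFK(J,x)$ and $\HFKhat(J,x)$. For $q>1$ their homology is given explicitly by Lemma \ref{lem:critical}. They depend only on $C/U$, which is obtained from the invariants of $K$ by the cabling formula of \cite{HW}.

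\begin{Theorem}\label{thm:hat}
Let $K_{rm,rn}$ be any cable link. Put $s_j=s_j(k,\dots,k)$ and $\sigma_i=s_1+\dots+s_i$.
\begin{enumerate}[label=(\alph*)]
\item On the diagonal,
\begin{align*}
\HFLhat(K_{rm,rn},k,\dots,k)\cong{}&\bigoplus_{0\le 2i\le r-1}\binom{r-1}{i}H_*\widehat Z(s_{i+1},\dots,s_{r-i})[2\sigma_i-i]\\
\oplus&\bigoplus_{0\le 2i\le r-2}\binom{r-1}{i}H_*\widehat Z(s_{i+1}+1,\dots,s_{r-i}-1)[2\sigma_i+i-r],
\end{align*}
where in the second line only the first and last entries are modified.
\item If $1\le j\le r-1$, and $v$ is a permutation of $((k-1)^j,k^{r-j})$, then
\[ \HFLhat(K_{rm,rn},v)\cong\bigoplus_{i=0}^{r-2}\binom{r-2}{i}H_*\widehat Z(s_{i+1},s_{i+2}-1)[2\sigma_i-i-j]. \]
\item If two coordinates of $v$ differ by at least $2$, then $\HFLhat(K_{rm,rn},v)=0$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{thm:minus}
Let $K_{rm,rn}$ be any cable link, and suppose that exactly $q$ coordinates of $v$ are smaller than the largest one. Put $s_j=s_j(v)$ and $\sigma_i=s_1+\dots+s_i$. Then
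\[ \HFL(K_{rm,rn},v)\cong(\F_{(0)}\oplus\F_{(-1)})^{\otimes q}\otimes\bigoplus_{i=0}^{r-q-1}\binom{r-q-1}{i}H_*Z^-(s_{q+i+1},\dots,s_r)[2\sigma_{q+i}-i]. \]
\end{Theorem}

We prove Theorem \ref{thm:zigzag} in Section \ref{sec:complex}, using Zemke's gluing theory \cite{Zem1,Zem2} and the surgery presentation of satellites used by Chen, Zemke and Zhou \cite{CZZ}. The closest earlier result is due to Zhang \cite{Zhang}, who uses the same theory to build a module whose pairing with the invariant of $K$ computes $H_*\CFL(K_{r,rn})$ as an $R$-module. Zhang points out that $\HFLhat$ cannot be read off directly from that description. Theorem \ref{thm:zigzag} gives a finite model at the chain level, from which we derive Theorems \ref{thm:hat} and \ref{thm:minus} in Section \ref{sec:homology}. For plumbed L-space links, such as positive torus links, the full complex was found in \cite{BLZ}.

Finally, Theorem \ref{thm:zigzag} extends to cables of links. Let $L=J\cup L'$ be any link with a chosen component $J$, and let $\ell$ be the vector of linking numbers of $J$ with the components of $L'$. Let $L(r,l)$ be obtained by replacing $J$ with $J_{r,rl}$. The $h$-function of $L$ is defined by letting $-2h_L(s,u)$ be the top degree of a non-torsion class in $H_*A^-(L;s,u)$, where $s$ is the coordinate of $J$. Let $g(u)$ be the least $s$ with $h_L(s,u)=h_L(\infty,u)$.

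\begin{Theorem}\label{thm:links}
For $r\ge2$, the link $L(r,l)$ is an L-space link if and only if $L$ is an L-space link and
\[ kl\ge g(u)+g(k\ell-u)-1\qquad\text{for all $u$ and all $1\le k\le r-1$.} \]
\end{Theorem}

\noindent For an L-space knot $g$ is the genus, and the condition becomes $l\ge 2g-1$ when $g>0$.

\section{Dehn surgeries on cable links}\label{sec:surgery}

This section contains the proof of Theorem \ref{thm:surgery}. It does not use Theorem \ref{thm:zigzag}.

\subsection{Zigzags modulo \texorpdfstring{$U$}{U}}

In this subsection $\tau,\nu,\varepsilon$ are the invariants of $J$. Put $\widehat A_x=A_x/U$, so that $\rho(J)=\sum_x(\dim H_*\widehat A_x-1)$. Modulo $U$, the maps $\sv$ and $\sh$ take values in $\F$, and they factor through $(C/\cU)_x$ and $(C/\cV)_x$ respectively. We use the following standard facts \cite{OSrational,Homtau}.
\begin{itemize}
\item $\sv_*$ is nonzero on $H_*(C/\cU)_x$ exactly for $x\ge\tau$, and on $H_*\widehat A_x$ exactly for $x\ge\nu$.
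\item $\sh_*$ is nonzero on $H_*(C/\cV)_x$ exactly for $x\le-\tau$, and on $H_*\widehat A_x$ exactly for $x\le-\nu$.
\item $\nu=\tau+1$ if $\varepsilon=-1$, and $\nu=\tau$ otherwise. One has $\varepsilon=0$ exactly when $\nu=\tau$ for both $J$ and its mirror $\overline J$, and then $\tau=0$.
\end{itemize}
The next lemma is implicit in the rank formula of \cite{OSrational}.

\begin{lemma}\label{lem:equal}
One has $\sv_*=\sh_*\ne0$ on $H_*\widehat A_x$ if and only if $x=0$ and $\varepsilon=0$.
\end{lemma}

\begin{proof}
On the subcomplex $\cV\cdot(C/\cU)_{x-1}$ of $\widehat A_x$ the map $\sh$ vanishes, while $\sv_*\ne0$ if $x>\tau$. So $\sv_*=\sh_*\neq0$ forces $x=\tau=\nu$, and symmetrically $x=-\tau$. We may therefore assume that $x=\tau=\nu=0$.

Now $\varepsilon=0$ exactly when $\sv_*$ and $\sh_*$ are nonzero on $H_*\widehat A_0(\overline J)$, that is, when both are nonzero on a single class. By duality, such a class is represented by a chain map $\Phi\colon C\to\F[\cU,\cV]/(U)$ of Alexander degree $0$, whose specializations at $(\cU,\cV)=(0,1)$ and $(1,0)$ are homotopic to $\sv$ and $\sh$. These specializations agree on $\widehat A_0$, so the existence of $\Phi$ implies $\sv_*=\sh_*$.

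Conversely, suppose that $\sv+\sh=\psi\partial$ on $\widehat A_0$. Since $\widehat A_0$ embeds in $(C/\cU)_0\oplus(C/\cV)_0$, the functional $\psi$ is a sum of functionals on the two summands. After changing $\sv$ and $\sh$ by homotopies, they therefore agree on $\widehat A_0$. Then $\sv$ kills the generators of negative Alexander grading, $\sh$ kills those of positive grading, and they agree on the rest. Hence they are the specializations of a map $\Phi$ as above.
\end{proof}

Consider a diagram $\cdots E_j\xrightarrow{\sh}\F\xleftarrow{\sv}E_{j+1}\cdots$ with $E_j=\widehat A_{x_j}$. It may be finite, or bi-infinite with $|x_j|\to\infty$. We also allow a first term $(C/\cV)_{x_1}$ and a last term $(C/\cU)_{x_q}$, so that $Z^-(x)$ and $\widehat Z(x)$ are included. Call $j$ \emph{critical} in the following cases.
\begin{itemize}
\item $\varepsilon\ne0$, $x_j>-\nu$ and $x_{j+1}<\nu$. For a term $C/\cV$ or $C/\cU$, use $\tau$ in place of $\nu$.
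\item $\varepsilon=0$, $x_j>0$, and the next nonzero entry of $x$ exists and is negative.
\end{itemize}

\begin{lemma}\label{lem:critical}
The copies of $\F$ with critical index form a basis of the cokernel of $\bigoplus H_*E_j\to\bigoplus\F$. Hence, for $q>1$ and $\sigma_j=x_1+\dots+x_j$, the Poincar\'e polynomial of $H_*Z^-(x)$ or $H_*\widehat Z(x)$ is
\[ \sum_{j=1}^q t^{2\sigma_{j-1}}P_t(H_*E_j)-\sum_{j=1}^{q-1}t^{2\sigma_j}+(1+t^{-1})\sum_{j\text{ critical}}t^{2\sigma_j}. \]
\end{lemma}

\begin{proof}
A functional $(c_j)$ kills the image exactly when $c_{j-1}\sv_*+c_j\sh_*=0$ on every $H_*E_j$, with $c_0=c_q=0$ in the finite case. If $x_j=\varepsilon=0$, this says $c_{j-1}=c_j$. Otherwise, by Lemma \ref{lem:equal}, it says $c_{j-1}\sv_*=c_j\sh_*=0$. The solutions are thus freely determined by the $c_j$ with $j$ critical. The homology of the total complex is the sum of the kernel and the shifted cokernel.
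\end{proof}

\subsection{Proof of Theorem \ref{thm:surgery}}

Following the treatment of rational surgeries in \cite{OSrational}, we present $Y$ as a surgery on the connected sum of $J$ with a Floer simple knot.

Let $M$ be the result of performing the $r$ surgeries inside a tubular neighborhood of $J$. Then $Y$ is the union of $M$ and the exterior of $J$. Let $\mu$ be the meridian of $J$ and $f$ its $l$-framed longitude. If $c_i$ is the meridian of the $i$th component, then $\mu=\sum c_i$ in homology, and the $i$th surgery kills $a_ic_i+b_if$. The core $g_i$ of the new solid torus satisfies $f=a_ig_i$ and $c_i=-b_ig_i$. Every element of $G=H_1(M)$ is uniquely of the form
\[ kf+k_1g_1+\dots+k_rg_r,\qquad k\in\Z,\quad 0\le k_i<a_i. \]
The elements with $k\ge0$ form the semigroup $S$ generated by the $g_i$.

Put $\gamma=-\mu=\sum b_ig_i$, and let $\lambda=f+l\gamma$ be the Seifert longitude of $J$. Since $|G/f|=a$ and $\gamma=yf$ rationally, we have $|G/\gamma|=ay$ and $|H_1(Y)|=|G/\lambda|=a|1+ly|$. Let $J'$ be the core of the Dehn filling $M(\gamma)$. Its neighborhood lies on the other side of $\partial M$, so $(\gamma,\lambda)$ is an oriented meridian-longitude pair for $J'$.

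\begin{lemma}\label{lem:simple}
The group $\HFKhat(J')$ has one generator in each spin$^c$ structure on $M(\gamma)$. Up to translation, the relative spin$^c$ structures of the generators form the set $S\setminus(S+\gamma)$.
\end{lemma}

\begin{proof}
We first show that $\dim\HFKhat(J')\le ay$, by induction on $r$. For $r=0$ the knot is $S^1\times\mathrm{pt}\subset S^1\times S^2$, and $\HFKhat=0$. Now vary the slope $(a_r,b_r)$. The slope $(1,0)$ erases the last component. The slope $(0,1)$ turns $M$ into the connected sum of $r-1$ lens spaces and a solid torus with meridian $f$; compare \cite[Proposition 2.1]{GH}. Then $J'$ is an unknot, and $\dim\HFKhat=a/a_r$. By the surgery exact triangle for sutured Floer homology \cite[Section 4]{GW}, the dimension is subadditive under Farey addition of slopes. Hence
\[ \dim\HFKhat(J')\le a_r\cdot\frac{a}{a_r}(y-y_r)+b_r\cdot\frac a{a_r}=ay. \]

The Euler characteristic of $\HFKhat(J')$ in $\Z[G]$ is $1-[\gamma]$ times the Turaev torsion of $M$ \cite[Proposition 2.1]{RR}. The manifold $M$ is a product of a circle with an $r$-holed disk, with $r$ solid tori attached. By multiplicativity \cite{Turaev}, its torsion is
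\[ \frac{(1-[f])^{r-1}}{\prod_i(1-[g_i])}=\sum_{x\in S}[x]. \]
So the Euler characteristic is the sum of the elements of $S\setminus(S+\gamma)$. This set has one element in each of the $ay$ cosets of $\gamma$, and the lemma follows. The set is symmetric under inversion up to translation, so the sign convention for relative spin$^c$ structures is immaterial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surgery}]
The manifold $Y$ is the $\lambda$-framed surgery on the connected sum of $J'$ with the reverse of $J$. The surgery formula \cite[Theorem 6.1]{OSrational} computes $\HFhat(Y)$ as a mapping cone with one complex $\widehat A$ and one complex $\widehat B$ for each $x\in G$, where $\sv$ preserves $x$ and $\sh$ adds $\lambda$. By Lemma \ref{lem:simple} and the K\"unneth formula, each $\widehat B$ has homology $\F$, and the complex $\widehat A$ at $x$, with its two maps on homology, is the complex $\widehat A_{t(x)}$ of $J$. Here
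\[ t(x)=\max\{k: x-k\gamma\in S\}. \]

Each of the $a|1+ly|$ cosets of $\lambda$ gives a bi-infinite diagram as in Lemma \ref{lem:critical}. Along it, $t$ runs from $-\infty$ to $+\infty$ if $1+ly>0$, and the other way if $1+ly<0$. After the acyclic ends are removed, the number of terms $\widehat A$ exceeds the number of terms $\widehat B$ by $\sgn(1+ly)$. Every integer is a value of $t$ exactly $ay$ times. Therefore
\begin{equation}\label{eq:count}
\dim\HFhat(Y)=a(1+ly)+ay\,\rho(J)+2\cdot\#\{\text{critical }x\in G\}.
\end{equation}
The last term depends on $J$ only through $\nu(J)$ and $\varepsilon(J)$. This proves (b) for $m=1$.

Put $D_J=(2\nu(J)-1-l)_+$ and $d(x)=t(x+f)-t(x)$. The function $d$ is nonnegative and constant on cosets of $\gamma$, and $t(x+\lambda)=t(x)+l+d(x)$. If $\varepsilon(J)\ne0$, then $x$ is critical when $-\nu(J)<t(x)<\nu(J)-l-d(x)$. So each coset of $\gamma$ contains $(D_J-d)_+$ critical elements. This also holds if $\varepsilon(J)=0$ and $l\ge0$, since then $D_J=0$ and $t(x+\lambda)\ge t(x)$.

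The set $S\setminus(S+f)$ consists of the $a$ elements $z=\sum k_ig_i$ with $0\le k_i<a_i$. It meets the coset of $x+f$ in the elements with $0\le t(z)<d(x)$. Such a $z$ satisfies $t(z)\ge D_J$ exactly when $\sum\lfloor(k_i-D_Jb_i)/a_i\rfloor\ge0$. No term of this sum is positive, so the condition is that $k_i\ge D_Jb_i$ for all $i$. Counting the $z$ with $t(z)<D_J$ gives
\[ \sum_{G/\gamma}\min(D_J,d)=a-a\prod_i(1-D_Jy_i)_+. \]
Since $(D_J-d)_+=D_J-\min(D_J,d)$, equation \eqref{eq:count} becomes
\begin{equation}\label{eq:J}
\dim\HFhat(Y)=a\Big(\big(l+\rho(J)+2D_J\big)y+2\prod_i(1-D_Jy_i)_+-1\Big).
\end{equation}
This proves (a) for $m=1$.

Let $m>1$, so that $n\ne0$. By \cite[Theorems 1 and 2]{Homtau}, if $\varepsilon=\varepsilon(K)\ne0$, then $\varepsilon(J)=\varepsilon$ and $\tau(J)=m\tau(K)+(m-1)(n-\varepsilon)/2$. If $\varepsilon(K)=0$, then $J$ has the same $\tau$ and $\varepsilon$ as $T(m,n)$. Recall also that
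\[ S^3_l(J)=S^3_{n/m}(K)\,\#\,L(m,n). \]
In case (a), Hom's formulas give $D_J=D$. Applying the case $r=m=1$ to both sides of the connected sum gives $l+\rho(J)+2D_J=m(n+m\rho(K)+2D)$, and (a) follows from \eqref{eq:J}. In case (b), the same comparison gives $\rho(J)-\rho(T(m,n))=m^2\rho(K)$, and (b) follows from \eqref{eq:count}.
\end{proof}

\begin{remark}\label{rem:GH}
Suppose that $1+mny>0$, as is the case for large surgeries. In case (a),
\[ \frac{\dim\HFhat(Y)-|H_1(Y)|}{a}=\big(m^2\rho(K)+2(m-1)D\big)y+2\Big(\prod_i(1-Dy_i)_+-1+Dy\Big). \]
The last bracket is nonnegative, and it is positive if $r\ge2$ and $D>0$. So for $rm>1$ the right side vanishes exactly when $\rho(K)=D=0$. For an L-space knot $\nu=g$, and $D=0$ means $n/m\ge2g(K)-1$. A nontrivial knot with $\varepsilon=0$ has $\rho>0$, so by (b) it gives no L-spaces. This recovers Theorem \ref{thm:GH}.
\end{remark}

\section{A surgery complex for cable links}\label{sec:complex}

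\subsection{The gluing formula}

We recall the link surgery formula \cite{MO} in the form given in \cite{Zem1,Zem2}. Let $S_0=\F[\cU,\cV]$ and $S_1=\F[U,T^{\pm1}]$. A map from an $S_0$-module to an $S_1$-module has \emph{type $\sv$} or \emph{type $\sh$} if it is linear over
\[ (\cU,\cV)\mapsto(UT^{-1},T)\qquad\text{or}\qquad(\cU,\cV)\mapsto(T^{-1},UT), \]
respectively. These homomorphisms identify $S_1$ with the localizations of $S_0$ at $\cV$ and at $\cU$.

Let $L$ be a link with a distinguished framed component, and let $R'$ be the ring of the other components. The theory provides finitely generated free complexes $C_0=\CFL(L)$ and $C_1$ over $S_0\otimes R'$ and $S_1\otimes R'$. It also provides $R'$-linear chain maps $\sv,\sh\colon C_0\to C_1$ of the two types, each of which becomes a homotopy equivalence after the corresponding localization. The map $\sv$ preserves gradings. The map $\sh$ adds the distinguished row of the framing matrix to the Alexander multigrading. It changes the Maslov grading by $-2s$ plus a constant, where $s$ is the distinguished Alexander grading.

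With two distinguished components one has a square of complexes $N_{ij}$ over $S_i\otimes S_j$, with such a pair of maps along each edge. For each pair of types $(f,g)$ there is a homogeneous homotopy $\Theta_{fg}\colon N_{00}\to N_{11}$, of type $(f,g)$, between the two composites. Any of these complexes may be replaced by a homotopy equivalent one.

We use three links:
\begin{itemize}
\item $L=J\cup L'$, with $J$ framed by $l$, giving complexes $C_i$;
\item the negative Hopf link with framings $0$, giving complexes $N_{ij}$;
\item a $0$-framed unknot with $r$ positive meridians, giving complexes $P_j$ over $S_j\otimes R$.
\end{itemize}
Their connected sum consists of $L$, a $0$-framed meridian $\mu$ of $J$, and $r$ meridians of $\mu$. Slide these meridians over $J$, and cancel $J$ against $\mu$. This shows that surgery on $J\cup\mu$ turns the other components into $L(r,l)\subset S^3$.

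\begin{theorem}[Zemke]\label{thm:Zemke}
Let $\X$ be the sum of the four completed tensor products $\X_{ij}=C_i\otimes_{S_i}N_{ij}\otimes_{S_j}P_j$, with differential
\[ \partial+\sum_{f}f\otimes f\otimes1+\sum_g1\otimes g\otimes g+\sum_{f,g}f\otimes\Theta_{fg}\otimes g,\qquad f,g\in\{\sv,\sh\}. \]
Then $\X$ is homotopy equivalent to $\CFL(L(r,l))$ as a relatively graded complex over $R\otimes R'$.
\end{theorem}

This is the connected sum formula \cite[Section 1.3]{Zem1}, applied twice, together with the sublink surgery formula and its gradings; see \cite[Sections 1.3 and 1.4]{Zem2} and compare \cite[Equation (1.1)]{CZZ}. We call the terms of the first two sums the $J$-maps and the $\mu$-maps.

We now make the gradings and the completion explicit. Let $(s,t,w,u)$ be the Alexander gradings of $J$, $\mu$, the $r$ meridians and $L'$. The maps $\sh_J$ and $\sh_\mu$ change them by
\[ (l,-1,0,\ell)\qquad\text{and}\qquad(-1,0,\one,0), \]
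where $\one=(1,\dots,1)$. Up to a constant, the Alexander grading of $L(r,l)$ is therefore
\begin{equation}\label{eq:alex}
\big(w+(s+lt)\one,\ u+t\ell\big).
\end{equation}
The Maslov grading on each summand is its own grading, shifted so that the differential has degree $-1$. Completion means that in each Alexander and Maslov grading of $L(r,l)$ we take the direct product over $(s,t)$. All maps below are homogeneous and change $(s,t)$ by bounded amounts, so they extend to these products. Our rings have finite global dimension, so tensoring with a complex of free modules preserves quasi-isomorphisms.

Let $A_x$ be the part of $C_0$ in which $J$ has Alexander grading $x$, and let $B=C_1/(T-1)$. Then \eqref{eq:vh} holds, and we define $\cZ$ as in the introduction. Its part in Alexander grading $(v,u)$ has $j$th term
\begin{equation}\label{eq:term}
A^-\Big(L;\ s_j(v),\ u+\big(j-\tfrac{r+1}2\big)\ell\Big),
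\end{equation}
and the first term keeps its Maslov grading.

\begin{theorem}\label{thm:general}
There is a grading-preserving quasi-isomorphism $\CFL(L(r,l))\to\cZ$ over $R\otimes R'$.
\end{theorem}

If $L'$ is empty, we may take $B=\F[U]$. The maps $\sv,\sh$ are then unique up to homotopy, and homotopic choices give isomorphic complexes $\cZ$. So Theorem \ref{thm:general} contains Theorem \ref{thm:zigzag}.

\subsection{Passing to homology}

We first replace $N$ and $P$ by their homology, denoted by a bar. The complex of the positive Hopf link \cite{OSlinks}, with primes on the variables of the second component, is
\begin{equation}\label{eq:hopf}
\partial\bb=\cU\ba+\cV'\bd,\qquad \partial\bc=\cU'\ba+\cV\bd.
\end{equation}
Here $\ba$ and $\bd$ have Alexander gradings $(\frac12,\frac12)$ and $(-\frac12,-\frac12)$. The homology is free over the variables of the first component, with basis $(\cV')^k\ba$, $(\cU')^k\bd$ for $k\ge0$. By symmetry it is also free over those of the second. For the negative Hopf link, exchange $\cU$ with $\cV$ and negate the first Alexander grading.

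\begin{lemma}\label{lem:N}
Let $\X'$ be obtained from $\X$ by replacing $N_{ij}$ with $\bar N_{ij}$ and omitting the terms $\Theta_{fg}$. There is a graded quasi-isomorphism $\X\to\X'$ over $R\otimes R'$.
\end{lemma}

\begin{proof}
Inverting any variable in \eqref{eq:hopf} cancels two generators. So for $(i,j)\ne(0,0)$ we may take $N_{ij}$ to have generators $1,\theta$, with $\partial\theta=(U+U')\cdot1$. Let $\pi\colon N_{ij}\to\bar N_{ij}$ be the projection that kills the odd generators. The edge maps preserve parity, so $\pi$ commutes with them.

Define chain maps $\theta^*\colon N_{i1}\to\bar N_{i1}$ of degree one by $\theta\mapsto1$, $1\mapsto0$. An edge map $f\colon N_{01}\to N_{11}$ is a chain map, so it multiplies $1$ and $\theta$ by the same element. Hence $\bar f\theta^*=\theta^*f$.

The edge maps commute on homology, so $\pi\Theta_{fg}$ is a chain map. It factors through a localization of $N_{00}$, which $fg$ identifies with $N_{11}$ up to homotopy. The only maps $N_{11}\to\bar N_{11}$ of Maslov degree one and Alexander degree zero are $0$ and $\theta^*$. Thus
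\[ \pi\Theta_{fg}\simeq c_{fg}\,\theta^*fg\qquad\text{for some }c_{fg}\in\F. \]
Recursively in $t$, choose $\beta_i(t,g)\in\F$ with
\[ \beta_0(t,g)+\beta_1(t,g)=c_{\sv g},\qquad \beta_0(t,g)+\beta_1(t-1,g)=c_{\sh g}. \]
Start with the map $1\otimes\pi\otimes1\colon\X\to\X'$. On the part of $\X_{i0}$ with $\mu$-grading $t$, add $\sum_g\beta_i(t,g)\,1\otimes\theta^*g\otimes g$. The commutator of the result with the differential has only components $\X_{00}\to\X'_{11}$. They have the form $f\otimes\Psi\otimes g$, with
\[ \Psi=\pi\Theta_{fg}+\beta_0(t,g)\,\theta^*fg+\beta_1(t',g)\,\theta^*gf, \]
where $t'=t$ for $f=\sv$ and $t'=t-1$ for $f=\sh$. Since $gf\simeq fg$, our choices give $\Psi=F\partial$ for a homogeneous map $F$ of type $(f,g)$. Adding the terms $f\otimes F\otimes g$ produces a chain map. It is filtered by $i+j$, with associated graded map $1\otimes\pi\otimes1$, so it is a quasi-isomorphism.
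\end{proof}

By the K\"unneth formula, $P_0$ is the tensor product over $S_0$ of $r$ copies of \eqref{eq:hopf}. By freeness, $\bar P_0$ is the tensor product of their homologies. Call a graded linear chain map $P_j\to\bar P_j$ a \emph{projection} if it induces the identity on homology. The map $\pi^{\otimes r}$ is a projection of $P_0$.

\begin{lemma}\label{lem:lift}
Let $g\in\{\sv,\sh\}$. Given a projection $p$ of $P_0$, there is a projection $p'$ of $P_1$ with $p'g\simeq\bar gp$. Conversely, given $p'$, there is such a $p$.
\end{lemma}

\begin{proof}
Take $g=\sv$, and use it to identify $P_1$ with $\cV^{-1}P_0$ up to homotopy. The first claim follows by localizing $p$. Since $\bar P_0$ embeds in $\cV^{-1}\bar P_0$, the second follows once we show that every graded chain map $\cV^{-1}P_0\to\cV^{-1}\bar P_0$ is homotopic to a localization.

In \eqref{eq:hopf} put $\theta=\cV\bb+\cV'\bc$, so that $\partial\theta=(U+U')\ba$. Then $\cV^{-1}P_0$ retracts onto the subcomplex with basis $\theta_I$, $I\subset\{1,\dots,r\}$, where $\theta_I$ has $\theta$ in the factors in $I$ and $\ba$ in the others. All $\theta_I$ have the same Alexander grading, and in that grading $\cV^{-1}\bar P_0$ equals $\F[U]\theta_\emptyset$. So a graded map sends $\theta_I$ to a scalar multiple of $U^{|I|/2}\theta_\emptyset$ if $|I|$ is even, and to $0$ otherwise.

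Define chain maps $\xi,\eta$ from \eqref{eq:hopf} to its homology by $\xi(\bb)=\ba$ and $\eta(\bc)=\bd$, with all other generators going to $0$. Then
\[ \xi(\theta)=\cV\ba,\qquad \eta(\theta)=\cV'\bd=\cU\ba. \]
For $|I|$ even, take $\xi$ in half of the factors in $I$, $\eta$ in the other half, and $\pi$ in the remaining factors. This is a graded chain map $P_0\to\bar P_0$. It sends $\theta_I$ to $U^{|I|/2}\theta_\emptyset$ and kills the other basis elements. Sums of such maps realize all possibilities.

For $g=\sh$, invert $\cU$ and use $\bd$ and $\theta=\cU'\bb+\cU\bc$. Now $\xi(\theta)=\cV\bd$ and $\eta(\theta)=\cU\bd$, and the argument is the same.
\end{proof}

\begin{corollary}\label{cor:bar}
Let $\bar\X$ be obtained from $\X'$ by replacing $P_j$ with $\bar P_j$. There is a graded quasi-isomorphism $\X'\to\bar\X$ over $R\otimes R'$.
\end{corollary}

\begin{proof}
The index $k=-(s+lt)$ is preserved by $R\otimes R'$, by the $J$-maps and by $\sv_\mu$, and $\sh_\mu$ raises it by one. Using Lemma \ref{lem:lift} in both directions, choose projections $p_k,p'_k$ for all $k$ with $p'_k\sv\simeq\bar\sv p_k$ and $p'_{k+1}\sh\simeq\bar\sh p_k$. Apply $p_k$ and $p_k'$ to the last tensor factor in index $k$. Along each $\mu$-map of type $g$, add $1\otimes\bar g\otimes F$, where $F$ is the corresponding homotopy. All these terms commute with the $J$-maps, because the square $\bar N$ commutes strictly. The result is a chain map and a quasi-isomorphism on each $\X'_{ij}$.
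\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

We suppress the grading $u$ until the last step.

\smallskip
\emph{The terms of $\bar\X$.} For each $w\in(\Z+\frac12)^r$, the module $\bar P_0$ has one free generator over $S_0$, with $\mu$-grading
\[ \varphi(w)=\tfrac12\textstyle\sum_i\sgn w_i. \]
The maps $\bar\sv$ and $\bar\sh$ send it to generators of $\bar P_1$ in gradings $w$ and $w+\one$. By \eqref{eq:hopf}, the variable $\cV_i$ acts on the generators of $\bar P_1$, up to powers of $T$, as
\begin{equation}\label{eq:action}
1\ \text{ if }w_i>0,\qquad U\ \text{ if }w_i<0.
\end{equation}

The module $\bar N_{00}$ has generators $\ba$ and $\bd$ in gradings $(-\frac12,\frac12)$ and $(\frac12,-\frac12)$, with relations $\cV\ba=\cV'\bd$ and $\cU'\ba=\cU\bd$. After inverting $\cV'$ or $\cU$ it is generated by $\ba$, and after inverting $\cU'$ or $\cV$ it is generated by $\bd$. An edge map sends such a generator to a homogeneous generator, which is unique up to powers of $T$ and $T'$. This determines all maps. With $z=t-\varphi(w)\in\Z+\frac12$, the summands at $(s,t,w)$ and the $\mu$-maps leaving them are
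\[
\begin{array}{l|cc|cc}
 &\bar\X_{i0}&\bar\X_{i1}&\sv_\mu&\sh_\mu\\ \hline
i=0,\ z>0&A_{s+1/2}&A_{s+1/2}&1&U^{z-1/2}\,\cU\\
i=0,\ z<0&A_{s-1/2}&A_{s+1/2}&U^{-z-1/2}\,\cV&1\\
i=1&B&B&U^{(-z-1/2)_+}&U^{(z+1/2)_+}
\end{array}
\]
The $J$-maps are the maps $\sv,\sh\colon A_x\to B$.

\smallskip
\emph{Cancelling the $\mu$-maps.} The $\mu$-maps link the summands along lines $(s-k,t,w+k\one)$, $k\in\Z$. Along a line, $z$ decreases from $t+\frac r2$ to $t-\frac r2$. If $\sh_\mu\ne1$ for $k\ll0$, then the top Maslov gradings of the summands tend to $-\infty$ as $k\to-\infty$. If $\sv_\mu\ne1$ for $k\gg0$, the same holds as $k\to+\infty$. Indeed, $C_0$ and $B$ are bounded above, $\cU$ and $U$ lower the grading, and the top grading of $A_x$ tends to $-\infty$ with $x$. At such an end, only finitely many summands contribute to any given degree.

For $i=0$ and $t>\frac r2$, every $\sv_\mu$ is the identity and the end $k\to-\infty$ is finite in each degree. So $\sv_\mu+\sh_\mu$ is triangular and invertible. The case $t<-\frac r2$ is symmetric. The remaining values are
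\[ t_j=\tfrac{r+1}2-j,\qquad j=1,\dots,r. \]
For these, both ends are finite in each degree and $z$ changes sign once. So $\sv_\mu+\sh_\mu$ is injective, and its cokernel is represented by the summand of $\bar\X_{01}$ with
\begin{equation}\label{eq:survive}
\varphi(w-\one)<t_j<\varphi(w),\qquad\text{that is,}\qquad w_{(j)}=\tfrac12.
\end{equation}
By \eqref{eq:alex}, in Alexander grading $v$ this summand has $s+\frac12=v_{(j)}-lt_j$. It is therefore $A_{s_j(v)}$.

For $i=1$, the same argument shows that $\sv_\mu+\sh_\mu$ is invertible unless $t\in\{t_2,\dots,t_r\}$. For these $t$ it is injective with cokernel $B$, represented by any summand with $\varphi(w-\one)\le t+\frac12\le\varphi(w)$. The $J$-maps carry the summand \eqref{eq:survive} to $t=t_j$ and $t=t_{j+1}$ without changing $w$, and both targets satisfy this inequality. Hence $\bar\X$ maps quasi-isomorphically onto the cokernel of the $\mu$-maps, which in grading $v$ is the zigzag $\cZ(v)$.

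\smallskip
\emph{The module structure.} Suppose that $v\mapsto v+e_i$ raises $v_{(p)}$, so that $p=\#\{i':v_{i'}\le v_i\}$. The summand \eqref{eq:survive} has $w_i=v_i-v_{(j)}+\frac12$. For $j\ne p$ the grading $w+e_i$ again satisfies \eqref{eq:survive}. By \eqref{eq:action}, $\cV_i$ then acts as $1$ for $j<p$ and as $U$ for $j>p$, and it acts in the same way on the adjacent copies of $B$. For $j=p$, it maps by the identity to the summand one step past the surviving one. The surviving one has $z=-\frac12$, so by the table the induced map is $\cV$. Thus $\cV_i$ acts as $\sV_p$. Since $\sV_p$ is injective and $\cV_i\cU_i=U$, the variable $\cU_i$ acts in the opposite direction as $\sU_p$.

\smallskip
\emph{Absolute gradings.} Together with Theorem \ref{thm:Zemke}, Lemma \ref{lem:N} and Corollary \ref{cor:bar}, this gives the quasi-isomorphism up to constant shifts of the gradings. Let all coordinates of $v$ other than $v_i$ be large. Then all maps $\sv$ in the zigzag are quasi-isomorphisms, so
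\[ \cZ(v,u)\simeq A^-\big(L;\ v_i-\tfrac{r-1}2l,\ u-\tfrac{r-1}2\ell\big). \]
By \cite[Proposition 7.1]{OSlinks}, the same holds for $A^-(L(r,l);v,u)$. The function $h_L$ vanishes when all coordinates are large, and it has slope $-1$ in a very negative coordinate when the others are large. So no nonzero translation changes $h_L$ by a constant, and all the shifts vanish. \qed

\section{Link Floer homology of cable links}\label{sec:homology}

\subsection{The \texorpdfstring{$h$}{h}-function and L-space links}

\begin{corollary}\label{cor:h}
For every cable link, with $s_j=s_j(v)$, one has
\[ h_{K_{rm,rn}}(v)=\max_{1\le j\le r}\big(h_J(s_j)-s_1-\dots-s_{j-1}\big). \]
\end{corollary}

\begin{proof}
After inverting $U$, all maps in the zigzag are quasi-isomorphisms. So a non-torsion cycle of degree $-2d$ has a non-torsion component in each $A_{s_j}$. This forces $d+s_1+\dots+s_{j-1}\ge h_J(s_j)$. Conversely, if these inequalities hold, choose a non-torsion cycle of total degree $-2d$ in each $A_{s_j}$. Adjacent cycles have nonzero images of the same degree in $B=\F[U]$. These images are equal, so the sum is a cycle.
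\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:links}]
A link is an L-space link exactly when all its groups $H_*A^-$ are isomorphic to $\F[U]$, and sublinks of L-space links are L-space links \cite{MO,Liu}. So we may assume that $L$ is an L-space link. Then every term of $\cZ(v,u)$ has homology $\F[U]$, and all maps induce powers of $U$. The resulting map $\F[U]^r\to\F[U]^{r-1}$ has kernel $\F[U]$ and torsion cokernel. Hence $L(r,l)$ is an L-space link exactly when this map is always onto.

It fails to be onto if and only if there are $i<j$ such that $\sh_*$ is not invertible on the $i$th term and $\sv_*$ is not invertible on the $j$th. Indeed, for such a pair with $j-i$ minimal, all maps in between are invertible. The sum of the coordinates $i,\dots,j-1$ then kills the image modulo $U$. If there is no such pair, delete the first term on which $\sh_*$ is not invertible, or the last term if there is none. What remains is a sum of two invertible triangular matrices.

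On $A^-(L;s,u)$ the exponent of $\sv_*$ is $h_L(s,u)-h_L(\infty,u)$, which is positive exactly when $s<g(u)$. The exponent of $\sh_*$ is that of $\cU^N$ for $N\gg0$, namely $N+h_L(s,u)-h_L(s-N,u)$. By the symmetry $h_L(-x)=h_L(x)+\sum x_i$ \cite{Liu}, it is positive exactly when $-s<g(-u)$.

By \eqref{eq:term}, two terms at distance $k$ have gradings $(s,u)$ and $(s',u+k\ell)$ with $s'\ge s+kl$. Equality is attained, for any $(s,u)$, by a diagonal $v$. So surjectivity fails somewhere if and only if
\[ 1-g(-u)\le s\le g(u+k\ell)-kl-1 \]
for some $s$, $u$ and $1\le k<r$. This is the negation of the stated condition.
\end{proof}

\subsection{Koszul complex for \texorpdfstring{$\HFL$}{HFL-}}

As in \cite{GH}, let $\cE_q$ be the complex whose basis is the set of subsets of $\{1,\dots,q\}$, graded by size, and whose differential deletes one element in all possible ways. For $q\ge1$ it is acyclic. Therefore
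\begin{equation}\label{eq:split}
\cE_q\cong\bigoplus_{b=0}^{q-1}\binom{q-1}{b}\big(\F_{(b+1)}\xrightarrow{\ 1\ }\F_{(b)}\big).
\end{equation}
Since $\CFL$ is free, its quotient by some of the variables is quasi-isomorphic to the Koszul complex on those variables. By Theorem \ref{thm:zigzag}, we may form this Koszul complex on $\cZ$ instead. We write $e_I=\sum_{i\in I}e_i$.

\begin{proof}[Proof of Theorem \ref{thm:minus}]
The Koszul complex on $\cV_1,\dots,\cV_r$ in grading $v$ is $\bigoplus_I\cZ(v-e_I)[|I|]$. Sort the coordinates of $v$ into blocks of equal values, of sizes $\lambda_1,\dots,\lambda_c$, so that $\lambda_c=r-q$. If $I$ has $b$ elements in a block, then subtracting $e_I$ lowers the first $b$ entries of $s(v)$ in that block. So the terms and maps depend only on these numbers, and we can apply \eqref{eq:split} to each block.

The complex becomes a sum over $(b_1,\dots,b_c)$, with multiplicities $\prod_p\binom{\lambda_p-1}{b_p}$, of Koszul complexes on maps $\sV_{j_1},\dots,\sV_{j_c}$. Here $j_p$ is the $(b_p+1)$st position of the $p$th block. This Koszul complex ends at $Z(s')[b_1+\dots+b_c]$, where $s'$ is $s(v)$ lowered in the first $b_p$ positions of each block.

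Put $i=b_c$, so that $j_c=q+i+1$. The map $\sV_{j_c}$ is injective, and its cokernel in $Z(s')[b_1+\dots+b_c]$ is
\[ Z^-(s_{q+i+1},\dots,s_r)[2\sigma_{q+i}-b_1-\dots-b_c]. \]
The other maps $\sV_{j_p}$ act on these cokernels as $U$, hence as zero. Each of them contributes a tensor factor $\F_{(0)}\oplus\F_{(-1)}$. For $p<c$, summing over $b_p$ contributes $\lambda_p-1$ more such factors. This gives $q$ factors in all.
\end{proof}

\subsection{Koszul complex for \texorpdfstring{$\HFLhat$}{HFL-hat}}

Fix $v$ and put $Z=\cZ(v)$. It has an $\F$-basis consisting of the elements $\cU^\alpha\cV^\beta\mathbf x$ in each copy of $A$, where $\mathbf x$ is a generator of $C$, and the elements $U^\alpha$ in each copy of $B$. Give each basis element \emph{depths} $\delta_0,\dots,\delta_r$. In the $j$th copy of $A$ set $(\delta_{j-1},\delta_j)=(\alpha,\beta)$. In the $j$th copy of $B$ set $\delta_j=\alpha$. All other depths are $\infty$. By \eqref{eq:vh}, the differential does not decrease any depth. The map $\sV_j$ raises $\delta_i$ by one for $i\ge j$, and $\sU_j$ does so for $i<j$.

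Let $\Lambda=\cE_r\otimes\cE_r$, with basis the pairs $(I,I')$. The group $\HFLhat(v)$ is the homology of the Koszul complex
\[ \cK=\bigoplus_{I,I'}\cZ(v')[|I|+|I'|],\qquad v'=v-e_I+e_{I'}. \]
Multiplication by $\prod_{I}\cV_p\prod_{I'}\cU_p$ on each summand embeds $\cK$ in $Z\otimes\Lambda$. Let $\Sigma_i$ denote the sum of the $i$ smallest coordinates of a vector. The image is spanned by the $e\otimes(I,I')$ such that, for all $i$,
\[ \delta_i(e)\ge d_i(I,I'):=|I'|+\Sigma_i(v)-\Sigma_i(v'). \]

Let $t$ range over the coset of $\Z$ containing the coordinates of $v$. Then $\Sigma_i(x)$ is the maximum of $it-\sum_p(t-x_p)_+$, attained for $x_{(i)}\le t\le x_{(i+1)}$. It follows that
\begin{equation}\label{eq:d}
d_i(I,I')=\min_t\big(c_t(I,I')+\kappa_i(t)\big),
\end{equation}
where
\begin{align*}
\kappa_i(t)&=\Sigma_i(v)-it+\textstyle\sum_p(t-v_p)_+,\\
c_t(I,I')&=\#\{p\in I:v_p<t\}+\#\{p\in I\cup I':v_p=t\}+\#\{p\in I':v_p>t\}.
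\end{align*}
The function minimized in \eqref{eq:d} equals $|I'|+\Sigma_i(v)-it+\sum_p(t-v'_p)_+$. It is convex in $t$, and $t=v'_{(j)}$ minimizes it for both $i=j-1$ and $i=j$.

\begin{proof}[Proof of Theorem \ref{thm:hat}(b) and (c)]
Put $z_t(e)=\min_i(\delta_i(e)-\kappa_i(t))$. Let $\cK_t$ be the subcomplex spanned by the $e\otimes(I,I')$ with $c_t(I,I')\le z_t(e)$. At most two depths of $e$ are finite, and they are consecutive. By the last two properties of \eqref{eq:d}, we have $\cK=\sum_t\cK_t$, and a given basis element lies in $\cK_t$ for an interval of values of $t$.

Number the components so that $v_1\le\dots\le v_r$, and suppose that $v_1<v_r$. The subcomplex $\cK'=\sum_{t<v_r}\cK_t$ is contracted by adding $r$ to $I$, which does not change $c_t$. The subcomplex $\cK''=\sum_{t>v_1}\cK_t$ is contracted by adding $1$ to $I'$. Since $\cK=\cK'+\cK''$, we get
\[ H_*\cK\cong H_*(\cK'\cap\cK'')[1]. \]
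If $v_r-v_1\ge2$, then $\cK'\cap\cK''=\sum_{v_1<t<v_r}\cK_t$, which is again contractible. This proves (c).

In case (b) we have $\cK'\cap\cK''=\cK_{k-1}\cap\cK_k$. Give $\Lambda$ the bifiltration $(c_{k-1},c_k)$. It is a tensor product of $r$ complexes of dimension four. Each factor splits as a contractible summand in level $(1,1)$ and an arrow ending in level $(0,0)$. The arrow starts in level $(1,0)$ for $j$ factors, and in level $(0,1)$ for the others. By \eqref{eq:split},
\[ H_*\cK\cong\bigoplus_{\alpha,\beta}\binom{j-1}\alpha\binom{r-j-1}\beta H_*(Z^{\alpha,\beta})[\alpha+\beta+1], \]
where $Z^{\alpha,\beta}$ is the subquotient of $Z$ spanned by the $e$ with $(z_{k-1},z_k)=(\alpha,\beta)$.

Here $\kappa_p(k-1)=(p-j)_+$ and $\kappa_p(k)=(j-p)_+$. On the $p$th copy of $B$, we have $z_k-z_{k-1}=p-j$. On the $p$th copy of $A$, this difference is $p-j$ or $p-j-1$. The first value occurs exactly when $\delta_{p-1}>\delta_p$ if $p\le j$, and when $\delta_{p-1}\ge\delta_p$ if $p>j$. The $p$th entry of $s(v)$ is $s_p-1$ for $p\le j$ and $s_p$ for $p>j$. So, with $i=j-1+\beta-\alpha$, in all cases
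\[ Z^{\alpha,\beta}\cong\Big((C/\cV)_{s_{i+1}}\xrightarrow{\ \sh\ }\F\xleftarrow{\ \sv\ }(C/\cU)_{s_{i+2}-1}\Big)=\widehat Z(s_{i+1},s_{i+2}-1) \]
up to a shift. The middle term is generated by $U^{\max(\alpha,\beta)}$ in the $(i+1)$st copy of $B$. After the shift by $\alpha+\beta+1$, its degree is
\[ 2\sigma_{i+1}-2\min(i+1,j)-2\max(\alpha,\beta)+\alpha+\beta=(2s_{i+1}-1)+(2\sigma_i-i-j). \]
This gives the stated shift. For fixed $i$, the multiplicities add up to $\binom{r-2}i$ by Vandermonde's identity.
\end{proof}

Now let $v=(k,\dots,k)$. Then \eqref{eq:d} reads
\[ d_i(I,I')=\min\big(|I'|+i,\ |I\cup I'|,\ |I|+r-i\big). \]
We replace $\Lambda$ by a smaller complex. Let $\mathcal I$ be the chain complex of an interval, with $\partial\bq=\bp+\bp'$, and let $\Gamma=\cE_r\otimes\mathcal I$. The prism operator is the chain map $\psi\colon\Gamma\to\Lambda$ given by
\[ \psi(I\bp)=(I,\emptyset),\qquad\psi(I\bp')=(\emptyset,I),\qquad\psi(I\bq)=\sum_{p\in I}(I_{\le p},I_{\ge p}). \]
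Put
\[ d_i(I\bp)=\min(|I|,i),\qquad d_i(I\bp')=\min(|I|,r-i),\qquad d_i(I\bq)=|I|. \]
Neither $\partial$ nor $\psi$ increases any $d_i$. Let $\cK_\Gamma\subset Z\otimes\Gamma$ be the subcomplex defined by the inequalities $\delta_i\ge d_i$.

\begin{lemma}\label{lem:prism}
The map $1\otimes\psi\colon\cK_\Gamma\to\cK$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Filter by the Maslov grading of $Z$; this filtration is finite in each degree. It suffices to show, for each basis element $e$, that $\psi$ is a quasi-isomorphism between the subcomplexes $\Gamma_e$ and $\Lambda_e$ on which $d_i\le\delta_i(e)$ for all $i$.

Let $b=\min_i\delta_i(e)$, and let $i'\le i''$ be the first and last indices where it is attained, so that $i''-i'\le1$. Since $|d_i-d_{i-1}|\le1$, only the conditions $d_{i'},d_{i''}\le b$ matter. Consider the subcomplexes of $\Lambda$
\[ G=\{|I\cup I'|\le b\},\qquad G'=\{|I'|\le b-i''\},\qquad G''=\{|I|\le b-r+i'\}. \]
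If $|I'|\le b-i'$ and $|I|\le b-r+i''$, then $|I\cup I'|\le\min(r,2b-r+1)\le b$. It follows that $\Lambda_e=G+G'+G''$ and $G'\cap G''\subset G$. Thus
\[ \Lambda_e/G=G'/(G'\cap G)\oplus G''/(G''\cap G). \]
Similarly, $\Gamma_e$ contains $\cE_r^{\le b}\otimes\mathcal I$. The quotient has a summand $(\cE_r/\cE_r^{\le b})\bp$ if $G'\ne0$, a summand $(\cE_r/\cE_r^{\le b})\bp'$ if $G''\ne0$, and nothing else.

For any $x,x'\ge0$, the inclusion
\[ \cE_r^{\le x}\bp\longrightarrow\{|I\cup I'|\le x,\ |I'|\le x'\} \]
is a quasi-isomorphism. To see this, filter the quotient by $|I'|$; the part with a given $I'\ne\emptyset$ is contracted by adding a fixed element of $I'$ to $I$. Taking $(x,x')=(b,r)$ shows that $\cE_r^{\le b}\otimes\mathcal I\to G$ is a quasi-isomorphism. Taking $(r,b-i'')$ and $(b,b-i'')$ handles the summand $G'/(G'\cap G)$. The other summand is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hat}(a)]
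The functions $d_i$ on $\Gamma$ depend on $I$ only through $|I|$, so \eqref{eq:split} splits $\cK_\Gamma$. The summand indexed by $b$ occurs $\binom{r-1}b$ times. It consists of three inclusions, one for each of $\bq,\bp,\bp'$. Replacing them by their cokernels gives
\[ W[b+1]\longrightarrow (W'\oplus W'')[b]. \]
Here $W=U^bZ/U^{b+1}Z$ is spanned by the $e$ with $\min_i\delta_i(e)=b$. Its quotient $W'$ is spanned by those $e$ for which the minimum is attained at some $i>b$. Its quotient $W''$ is spanned by those for which it is attained at some $i<r-b$. The map is the sum of the two quotient maps.

If $2b<r$, this map is injective. Its cokernel is spanned by the basis elements common to $W'$ and $W''$, so it is $\widehat Z(s_{b+1},\dots,s_{r-b})[2\sigma_b-2b]$. Adding the shift by $b$ and putting $i=b$ gives the first line of (a).

If $2b\ge r$, then $W'$ and $W''$ have no common basis element, and the map is surjective. Its kernel is spanned by the $e$ for which the minimum is attained only at indices in $[r-b,b]$. Put $i=r-1-b$. The kernel is a zigzag running from position $i+1$ to position $r-i$, with end terms
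\[ U^b\cU\cdot(C/\cV)_{s_{i+1}+1}\qquad\text{and}\qquad U^b\cV\cdot(C/\cU)_{s_{r-i}-1}. \]
It equals $\widehat Z(s_{i+1}+1,\dots,s_{r-i}-1)[2\sigma_i-2b-2]$. Adding the shift by $b+1$ gives the second line.
\end{proof}

\section{Examples}

\subsection{Comparison with the L-space case}

For $T(3,3)$ at $v=(0,0,0)$ we have $s=(-1,0,1)$. Theorem \ref{thm:hat} gives
\[ H_*\widehat Z(-1,0,1)\oplus2H_*\widehat Z(0)[-3]\oplus H_*\widehat Z(0,0,0)[-3]=\F_{(-2)}\oplus3\F_{(-3)}. \]
The $(2,2)$ cable of the right-handed trefoil lies on the boundary $n=2g(K)-1$, which is treated separately in \cite{GH}. Theorem \ref{thm:minus} gives $\F_{(-1)}$ at $(\frac12,\frac12)$ and $\F_{(-2)}\oplus\F_{(-3)}$ at $(-\frac12,\frac12)$. All three groups agree with those found there.

\subsection{Two-component cables}

Let $\omega$ be the dimension of the torsion submodule of $\HFK(J)$. Lemma \ref{lem:critical} gives
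\[ \sum_x\dim H_*\widehat Z(x,x+d)=2\omega+|d+1-2\tau(J)|. \]
These three-term complexes also appear in the formula for $\HFKhat$ of the dual knot of a surgery \cite{HL}. For $r=2$, Theorem \ref{thm:hat} uses $d=l$ and $d=l-2$ once each, and $d=l-1$ twice. So for every knot $J$ and every $l$,
\[ \dim\HFLhat(J_{2,2l})=8\omega+\max\big(4|l-2\tau(J)|,\,2\big). \]

\subsection{A cable that is not an L-space link}

Take the $(2,0)$ cable of the right-handed trefoil, whose Alexander polynomial vanishes. Here $\rho=0$ and $D=1$. By Theorem \ref{thm:surgery}, for all positive integers $p_1,p_2$, the $(p_1,p_2)$-surgery has $\dim\HFhat=p_1p_2+2$. Theorem \ref{thm:hat} gives the following nonzero groups.
\[
\begin{array}{|c|c|}\hline
\text{Alexander grading}&\HFLhat\\ \hline
(1,1)&\F_{(1)}\oplus\F_{(0)}\\ \hline
(1,0),\ (0,1)&\F_{(0)}\oplus\F_{(-1)}\\ \hline
(0,0)&2\F_{(-1)}\oplus2\F_{(-2)}\\ \hline
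(-1,0),\ (0,-1)&\F_{(-2)}\oplus\F_{(-3)}\\ \hline
(-1,-1)&\F_{(-3)}\oplus\F_{(-4)}\\ \hline
\end{array}
\]

\end{document}
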